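\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\def\Nset{\mathbb N}
\def\Zset{\mathbb Z}
\def\Rset{\mathbb R}
\def\Xbf{\mathbf X}
\def\ubf{\mathbf u}
\def\vbf{\mathbf v}
\def\ebf{\mathbf e}
\def\mfr{\mathfrak m}
\def\Wcal{\mathcal W}

\begin{document}

\title[Generating degree functions]{Generating degree functions of powers of homogeneous ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions $n\mapsto d(I^n)$, where $d(I^n)$ is the maximal generating degree of the $n$-th power of a homogeneous ideal $I$ of a polynomial ring. Apart from the function $n$, they are the eventually linear functions $g$ of slope at least two for which $g(n)/n$ is non-increasing. This solves Hoa's problem of characterizing degree excess functions, and we show that every such function comes from a monomial ideal in two variables. For monomial ideals of slope $\delta$ in $s\ge4$ variables, the largest reduction number with respect to Kodiyalam's reduction is shown to be $\delta^{s-2}+O(\delta^{s-3})$. This yields an asymptotically sharp bound on the degree excess.
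\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a non-zero proper homogeneous ideal of a polynomial ring over a field $K$, and let $d(I)$ be the largest degree of a minimal generator of $I$. By \cite{CHT, Ko}, the function $d(I^n)$ is linear for $n\gg0$. Its slope is denoted by $p(I)$. Hoa \cite{H} introduced the \emph{degree excess function} $\epsilon(I;n)=d(I^n)-p(I)n$ and posed the problem of characterizing the functions of this form. Realization problems of the same kind have been studied for the depth \cite{HNTT}, for the number of generators \cite{AK}, and, in standard graded algebras, for the regularity and the saturation degree \cite{HNT1, HNT2}.

Hoa proved that $\epsilon(I;n)/n$ is non-increasing. In the other direction, he realized all non-increasing functions, as well as some functions with local maxima at prescribed places \cite[Theorems 1.9 and 1.10]{H}. His ideals are products of ideals in disjoint sets of variables, so their number of variables grows with the function. We solve the problem completely. An eventually constant function $f\geq0$ is a degree excess function if and only if $f(n)/n$ is non-increasing (Theorem \ref{Char}). It can then be realized with any slope $p\ge2$, by a monomial ideal with any slope $p\ge3$, and by a monomial ideal in two variables. None of these three numbers can be lowered. One can also prescribe the reduction number $r(I)$ with respect to Kodiyalam's reduction, subject only to the restrictions found in \cite{H} (Theorem \ref{Real}).

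For a monomial ideal in $s$ variables with $p(I)=\delta$, Hoa showed that $r(I)\le q(s^{s/2}\delta^s-1)$, where $q$ is the number of minimal generators of degree greater than $\delta$. He deduced a bound on $\epsilon(I;n)$, and he gave examples with $r(I)>(\delta-1)^{s-3}$ \cite[Theorem 2.4 and Proposition 2.6]{H}. Recently T.~N.~Trung \cite{T} obtained estimates of order $d(I)^{s-1}$, independent of the number of generators, for the underlying integer programs, and applied them to associated primes. We prove that
$$r(I)\le s(\delta-1)+\sum_{i=1}^{s-2}(\delta^i-1)$$
(Theorem \ref{Bound}), and we construct ideals with $r(I)=(\delta-1)^{s-2}-1$. For $s\ge4$ this gives both the exponent and the leading coefficient of the worst case, for $r(I)$ and for $\epsilon(I;n)$ (Corollary \ref{Sharp}). For $s=2,3$ we obtain the order of growth of $r(I)$, but not the leading coefficient.

In Section \ref{A} we construct ideals from pieces called blocks. A block is responsible for a single value of the function, and blocks are glued so that the degree excess is the maximum of their contributions. In Section \ref{B} we bound $r(I)$ by a rounding argument and a count of lattice classes by mixed volumes, and we end with the examples.

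\section{Realization of degree excess functions}\label{A}

The field $K$ is arbitrary, polynomial rings are standard graded, and $\mfr$ denotes the maximal homogeneous ideal. Ideals are non-zero, proper and homogeneous. A numerical function is a map from the positive integers to $\Nset=\{0,1,2,\dots\}$. For subspaces $A,B$ of a polynomial ring, $AB$ is the span of all products, and $A^0=K$.

Let $J$ be the ideal generated by the forms of $I$ of degree at most $p(I)$. It is a reduction of $I$ \cite{Ko}, and as in \cite{H} we put
$$r(I)=\min\{n\ge0\mid I^{n+1}=JI^n\}.$$
The known restrictions are the following.

\begin{lem}[{\cite[Lemmas 1.1 and 1.3]{H}}]\label{Nec}
Let $f(n)=\epsilon(I;n)$ and $r=r(I)$. Then
$$0\le f(n)\le\min\{n,r\}\,(d(I)-p(I))\quad\text{for all }n\ge1.$$
If $r\ge1$, then moreover
\begin{itemize}
\item[(A1)] $f(n)/n$ is non-increasing;
\item[(A2)] $f(r)\ge r$, and $f(n)$ is non-increasing for $n\ge r$.
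\end{itemize}
\end{lem}

A pair $(f,r)$ consisting of a numerical function and a positive integer is called \emph{admissible} if it satisfies (A1) and (A2). In that case $f$ is eventually constant. We first distribute each value $f(k)$ among $k$ future generators.

\begin{lem}\label{Weights}
Let $(f,r)$ be admissible. For every $k\ge1$ there are $a_{k1},\dots,a_{kk}\in\Nset$ with sum $f(k)$ such that:
\begin{itemize}
\item[(i)] for $1\le n\le k$, the sum of any $n$ of them is at most $f(n)$;
\item[(ii)] at most $r$ of them are positive, and all are positive if $k=r$.
\end{itemize}
\end{lem}

\begin{proof}
For $k\le r$, let $a_{k1}\ge\dots\ge a_{kk}$ be the integers with sum $f(k)$ that differ by at most one. Put $\sigma_n=a_{k1}+\dots+a_{kn}$. Then $a_{kn}=\lfloor\sigma_n/n\rfloor$, so $\sigma_{n-1}=\lceil(n-1)\sigma_n/n\rceil$. By (A1), $\sigma_n\le f(n)$ implies $\sigma_{n-1}\le f(n-1)$. Descending induction gives (i), and (ii) holds because $f(r)\ge r$.

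For $k>r$ we have $f(k)\le f(r)$. Lower the entries of $(a_{r1},\dots,a_{rr})$ until their sum is $f(k)$, and append $k-r$ zeros. Then (ii) holds, and so does (i) for $n\le r$. For $r<n\le k$, (i) follows from $f(k)\le f(n)$.
\end{proof}

The next definition describes $k$ forms whose product is needed in the $k$-th power of an ideal, although the forms themselves are superfluous in the next power.

\begin{defn}
A \emph{block} of degree $p\ge2$ and size $k\ge1$ consists of a polynomial ring $S$, a subspace $W\subseteq S_p$ and forms $b_1,\dots,b_k\in S_p$ such that, with $V=W+\sum_iKb_i$,
\begin{itemize}
\item[(B1)] $b_i^2\in W^2$ for all $i$;
\item[(B2)] $b_1\cdots b_k\notin WV^{k-1}$;
\item[(B3)] $V^{k+1-e}S_{(p-1)e}=W^{k+1-e}S_{(p-1)e}$ for $0\le e\le k$.
\end{itemize}
It is \emph{monomial} if the $b_i$ are monomials and $W$ is spanned by monomials.
\end{defn}

In our first construction, (B2) comes from what is called a space barrier in the theory of hypergraph matchings \cite{KM}.

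\begin{lem}\label{Cubic}
For every $k\ge1$ there is a monomial block of degree $3$ and size $k$ in which $b_1\cdots b_k$ is squarefree and $W$ contains the cubes of all variables.
\end{lem}

\begin{proof}
Let $S=K[x_i,y_i,z_i\mid 1\le i\le k]$ and $b_i=x_iy_iz_i$. Give $x_i$ and $y_i$ the weight $i$, and give $z_i$ the weight $-2i$. Let $W$ be spanned by the cubic monomials that are not squarefree, together with those of positive weight.

The equality $b_i^2=(x_i^2y_i)(y_iz_i^2)$ gives (B1). The monomial $b_1\cdots b_k$ is squarefree of weight $0$. Every squarefree monomial of $V$ has non-negative weight, and every squarefree monomial of $W$ has positive weight. This gives (B2).

For (B3), we claim that every set $T$ of variables contains $t$ disjoint triples of positive weight, for some $t$ with
\begin{equation}\label{Greedy}
|T|\le k+2t+2 .
\end{equation}
Start with an empty pool, and for $i=k,k-1,\dots,1$ do the following. If $z_i\in T$, form a triple from $z_i$ and two variables of the pool, or discard $z_i$ if the pool has fewer than two. If $z_i\notin T$, form a triple from three variables of the pool, provided it has that many. Then put the elements of $\{x_i,y_i\}\cap T$ into the pool.

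The triples have positive weight, since the variables taken from the pool at step $i$ have weight greater than $i$. By induction, the pool has at most two elements before each addition and at most four after it. A step uses up three elements of $T$ if it forms a triple, and at most one otherwise. So if $t$ triples are formed, at most $k+2t$ elements are used up. At most four remain in the pool, and this proves (\ref{Greedy}).

Now let $n=k+1-e$, and let $M$ be a monomial of degree $3n+2e\ge 2n+k+1$. Write $M$ as a product of $j$ squares of variables and a squarefree monomial with support $T$. If $j<n$, then $|T|\ge2(n-j)+k+1$, so by (\ref{Greedy}) the set $T$ contains $n-j$ disjoint triples of positive weight. In any case, $M$ is divisible by a product of $n$ factors, each a square of a variable or a cubic monomial of positive weight. Since $\deg M\ge3n$, we can complete each square to a cubic monomial with one further variable of $M$. Hence $M\in W^nS_{2e}$, and (B3) follows.
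\end{proof}

In degree two, monomials do not suffice (see Remark \ref{Opt}). The following construction uses instead the vanishing of traces along short cycles.

\begin{lem}\label{Quad}
For every $k\ge1$ there is a block of degree $2$ and size $k$.
\end{lem}

\begin{proof}
Let $G=\Zset/(2^{k+1}-1)$ and $A=\{1,2,4,\dots,2^k\}\subset G$. Doubling permutes $A$, so every element of $A$ has the form $2a$ with $a\in A$. Moreover,
\begin{equation}\label{Girth}
\text{a sum of $c$ elements of $A$ is non-zero if }1\le c\le k .
\end{equation}
Indeed, merging equal summands turns it into a sum of at most $k$ distinct elements of $A$, which is represented by an integer strictly between $0$ and $2^{k+1}-1$.

\smallskip
\noindent{\it Step 1: The construction.}
Choose $h\geq 1$ with $2^h>3hk|G|$. For each \emph{colour} $l\in\{1,\dots,k\}$ and each \emph{level} $t\in\Zset/(k+1)$, take a set $\Omega_{l,t}$ of $2^h$ \emph{nodes}. The sets of colour $l$ share one node, the \emph{root} $o_l$, and otherwise all these sets are disjoint. Thus every node has a colour, and every node other than a root has a level.

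Let $S$ have two variables $x_\nu,y_\nu$ for each node $\nu$, and put $b_l=x_{o_l}y_{o_l}$. We pair linear forms in the $x_\nu$ with linear forms in the $y_\nu$ by setting $\langle x_\nu,y_\mu\rangle=1$ if $\nu=\mu$, and $0$ otherwise. Let $X_{l,t}$ and $Y_{l,t}$ be the spans of the $x_\nu$ and of the $y_\nu$ with $\nu\in\Omega_{l,t}$. The pairing defines a linear form on $X_{l,t}Y_{l,t}\cong X_{l,t}\otimes Y_{l,t}$, which we call the trace.

Identify $X_{l,t}$ and $Y_{l,t}$ with $(K^2)^{\otimes h}$ by means of their bases of variables. The trace becomes $\tau^{\otimes h}$, where $\tau$ is the standard pairing on $K^2\otimes K^2$. The kernel of $\tau$ is spanned by the tensors $\alpha\otimes\beta$ with
$$(\alpha,\beta)=(e_1,e_2),\quad(e_2,e_1),\quad(e_1-e_2,\ e_1+e_2).$$
Replacing one factor of $(K^2)^{\otimes h}$ by $K\alpha$, respectively $K\beta$, we obtain $3h$ pairs of subspaces $P_\gamma\subset X_{l,t}$, $Q_\gamma\subset Y_{l,t}$ with $\langle P_\gamma,Q_\gamma\rangle=0$. The kernel of the trace is the sum of the spaces $P_\gamma Q_\gamma$. Also, the $P_\gamma$ span $X_{l,t}$ and the $Q_\gamma$ span $Y_{l,t}$. We say that these indices $\gamma$ have colour $l$ and level $t$.

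For every index $\gamma$, of level $t$ say, every colour $l$ and every $g\in G$, choose a node $[\gamma,l,g]\in\Omega_{l,t+1}\setminus\{o_l\}$. By the choice of $h$, all these nodes can be taken distinct. Let $C_\gamma$ be the set of nodes chosen for $\gamma$. We let $W$ be spanned by the following products, which are said to \emph{belong to} $\gamma$:
$$\begin{array}{lll}
\text{(short)} & \xi\eta, & \xi\in P_\gamma,\ \eta\in Q_\gamma;\\
\text{(up)} & \xi y_\mu, & \xi\in P_\gamma,\ \mu\in C_\gamma;\\
\text{(down)} & x_\mu\eta, & \mu\in C_\gamma,\ \eta\in Q_\gamma;\\
\text{(flat)} & x_\mu y_{\mu'}, & \mu=[\gamma,l,g],\ \mu'=[\gamma,l',g'],\ g'-g\in A.
\end{array}$$
The short products show that $W$ contains all elements of $X_{l,t}Y_{l,t}$ of trace zero. In particular,
\begin{equation}\label{Cong}
b_l-x_\nu y_\nu\in W\quad\text{for every node $\nu$ of colour }l .
\end{equation}

\smallskip
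\noindent{\it Step 2: Conditions {\rm(B1)} and {\rm(B3)}.}
Let $\xi\eta$ be a listed product belonging to $\gamma$, and let $l$ be any colour. There is a node $\nu=[\gamma,l,g^*]$ such that $\xi y_\nu$ and $x_\nu\eta$ are both listed. For a short product, any $g^*$ will do. For an up or a down product with $\mu=[\gamma,l',g]$, take $g^*=g-1$ or $g^*=g+1$, respectively. For a flat product with $g'-g=2a$, $a\in A$, take $g^*=g+a$. By (\ref{Cong}),
$$b_l\,\xi\eta=(b_l-x_\nu y_\nu)\,\xi\eta+(\xi y_\nu)(x_\nu\eta)\in W^2 .$$
Hence $VW=W^2$. If $\nu\ne o_l$ has colour $l$, then
$$b_l^2=b_l(b_l-x_\nu y_\nu)+(x_{o_l}y_\nu)(x_\nu y_{o_l})\in W^2,$$
which is (B1). A product of $k+1$ factors from $W\cup\{b_1,\dots,b_k\}$ has a factor in $W$ or a repeated $b_l$. Therefore $V^{k+1}=WV^k=W^{k+1}$, which is (B3) for $e=0$.

For $\xi\in P_\gamma$, and $\nu\in C_\gamma$ of colour $l$, we have
$$b_l\xi=(b_l-x_\nu y_\nu)\xi+(\xi y_\nu)x_\nu\in WS_1 .$$
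In the same way $b_lQ_\gamma\subseteq WS_1$. The $P_\gamma$ and $Q_\gamma$ span $S_1$, so $VS_1=WS_1$. This gives (B3) for $e\ge1$.

\smallskip
\noindent{\it Step 3: Condition {\rm(B2)}.}
Let $\varphi$ be the linear form on $S_{2k}$ that takes the value $1$ on the monomials $\prod_{l=1}^kx_{\nu_l}y_{\nu_l}$ with $\nu_l$ of colour $l$, and $0$ on all other monomials. Then $\varphi(b_1\cdots b_k)=1$. Since $WV^{k-1}=W^k$, it suffices to show that $\varphi(W^k)=0$.

Suppose that $\varphi(\prod_{i=1}^k\xi_i\eta_i)\ne0$ for some listed products $\xi_i\eta_i$. Each $\xi_i$ and each $\eta_i$ involves a single colour. So every colour occurs exactly once among the $\xi_i$ and exactly once among the $\eta_i$. Let $\pi$ be the permutation for which $\xi_{\pi(i)}$ has the colour of $\eta_i$. The value of $\varphi$ is $\prod_i\langle\xi_{\pi(i)},\eta_i\rangle$, so all these pairings are non-zero. We make two observations.
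\begin{itemize}
\item[(a)] There are no $i,j,\gamma$ with $\xi_i\in P_\gamma$ and $\eta_j\in Q_\gamma$. Otherwise the colours would force $\pi(j)=i$, while $\langle\xi_i,\eta_j\rangle=0$. In particular, no factor is short.
\item[(b)] If the factor $i$ is up or flat and the factor $\pi(i)$ is flat or down, then they belong to the same $\gamma$, because the sets $C_\gamma$ are disjoint.
\end{itemize}

Consider a cycle of $\pi$. If it contains both an up and a down factor, then some up factor is followed by a possibly empty string of flat factors and then by a down factor. By (b) they belong to the same $\gamma$, contrary to (a).

Suppose that the cycle has no down factor. Then along the cycle $\eta_i=y_{\nu_i}$, where $\nu_i$ is not a root, and $x_{\nu_i}$ occurs in $\xi_{\pi(i)}$. Hence the level of $\nu_{\pi(i)}$ equals that of $\nu_i$ if the factor $\pi(i)$ is flat, and exceeds it by one if that factor is up. The number of up factors in the cycle is therefore divisible by $k+1$, so it is zero. Symmetrically, a cycle with no up factor has no down factor.

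Thus all factors of the cycle are flat, and they belong to one $\gamma$. The differences $g'-g\in A$ along the cycle then add up to zero, contrary to (\ref{Girth}).
\end{proof}

We now glue blocks of different sizes.

\begin{prop}\label{Glue}
Let $(f,r)$ be admissible, and assume that blocks of degree $p$ exist in all sizes. Then there is an ideal $I$ with $d(I^n)=pn+f(n)$ for all $n\ge1$ and $r(I)=r$. If the blocks are monomial, so is $I$.
\end{prop}

\begin{proof}
Choose $N\ge r$ such that $f(n)=f(N)$ for $n\ge N$. For $1\le k\le N$, take a block $(S^{(k)},W_k,b_{k1},\dots,b_{kk})$ of size $k$, with associated space $V_k$. We use disjoint sets of variables for different $k$. Let $S$ be the polynomial ring in all these variables and one more variable $w$. The variables of $S^{(k)}$ form the $k$-th \emph{group}, and we add $w$ to the $N$-th group. A monomial is \emph{mixed} if it involves at least two groups.

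Let $\Wcal$ consist of $w^p$, all mixed monomials of degree $p$, and a basis of each $W_k$ (of monomials, if the block is monomial). Let $W$ be the span of $\Wcal$. With the numbers of Lemma \ref{Weights} and a new variable $Z$, put
$$I=(\Wcal)+(b_{ki}Z^{a_{ki}}\mid 1\le i\le k\le N)\subset S[Z].$$
Below, the word \emph{generators} refers to this list. For $T\subseteq\{1,\dots,k\}$, write $b_{k,T}=\prod_{i\in T}b_{ki}$ and $a_{k,T}=\sum_{i\in T}a_{ki}$.

\smallskip
\noindent{\it Step 1: The upper bound.}
Suppose that all monomials of $u\in S_p$ have degree at least two in the variables outside the $k$-th group. Then every monomial of $b_{ki}u$ is a product of two mixed monomials of degree $p$, so
\begin{equation}\label{Mix}
b_{ki}u\in W^2 .
\end{equation}
Together with (B1), this shows that
\begin{equation}\label{Pairs}
b_{ki}b_{lj}\in W^2\quad\text{unless $k=l$ and $i\ne j$}.
\end{equation}
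Hence $I^n$ is generated by the spaces $b_{k,T}Z^{a_{k,T}}W^{n-|T|}$ with $|T|\le n$.

We claim that
\begin{equation}\label{Kill}
b_{k,T}W^{k+1-|T|}\subseteq W^{k+1}\quad\text{for }k<N .
\end{equation}
We use induction on $|T|$, the case $T=\emptyset$ being trivial. Let $T\neq\emptyset$, and consider the product of $b_{k,T}$ with $k+1-|T|$ elements of $\Wcal$. If (\ref{Mix}) applies to one of these elements, the induction hypothesis finishes the argument. Otherwise $e\le k$ of them are mixed monomials of degree one in the variables outside the $k$-th group, and the rest lie in $W_k$. Then the product lies in $V_k^{k+1-e}S^{(k)}_{(p-1)e}\,v_1\cdots v_e$ for some variables $v_j$ outside that group. By (B3) we may replace $V_k$ by $W_k$. Since $S^{(k)}_{p-1}v_j\subseteq W$, the claim follows.

By (\ref{Kill}), the spaces with $T\ne\emptyset$, $k<N$ and $n>k$ are not needed to generate $I^n$. In the remaining cases $a_{k,T}\le f(n)$. Indeed, for $n\le k$ this follows from Lemma \ref{Weights}(i), and for $n>k=N$ we have $a_{k,T}\le f(N)=f(n)$. Thus
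\begin{equation}\label{Upper}
I^n\text{ is generated by elements }MZ^e\text{ with }M\in S_{pn},\ e\le f(n).
\end{equation}

\smallskip
\noindent{\it Step 2: The lower bound.}
Fix $n$, and put $k=\min\{n,N\}$ and $F_n=b_{k1}\cdots b_{kk}\,w^{p(n-k)}$. Then $F_nZ^{f(n)}$ is the product of the $b_{ki}Z^{a_{ki}}$ and $n-k$ copies of $w^p$. We call this list of $n$ generators \emph{distinguished}.

By (B2), there is a linear form $\varphi$ on $S^{(k)}_{pk}$ that vanishes on $W_kV_k^{k-1}$ and has $\varphi(b_{k1}\cdots b_{kk})=1$. Define a linear form $\Phi$ on $S_{pn}[Z]$ as follows. Set $Z=1$, set the variables of $S$ outside the $k$-th group equal to zero, take the coefficient of $w^{p(n-k)}$, and apply $\varphi$. Then $\Phi(F_n)=1$.

A product of $n$ generators on which $\Phi$ is non-zero has $n-k$ factors $w^p$, and its other $k$ factors come from the $k$-th block. None of the latter lies in $W_k$, and by (B1) none is repeated. Hence
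\begin{equation}\label{Unique}
\Phi\text{ kills every product of $n$ generators but the distinguished one.}
\end{equation}

The generators are bihomogeneous with respect to the degree in $S$ and the degree in $Z$. So if $F_nZ^{f(n)}\in\mfr I^n$, then it is a $K$-linear combination of elements $Z^c\Pi$, where $c>0$ and $\Pi$ is a product of $n$ generators of total $Z$-degree $f(n)-c$. This contradicts (\ref{Unique}). Therefore $F_nZ^{f(n)}$ is a minimal generator of $I^n$, and with (\ref{Upper}) we get $d(I^n)=pn+f(n)$.

\smallskip
\noindent{\it Step 3: The reduction number.}
Now $p(I)=p$, and $J$ is generated by the generators of degree $p$. By Lemma \ref{Weights}(ii) and (\ref{Pairs}), a product of $r+1$ generators of degree greater than $p$ has two factors whose product lies in $J^2$. Hence $I^{r+1}=JI^r$. For $n=r$, no distinguished factor has degree $p$, again by Lemma \ref{Weights}(ii). As in Step 2, (\ref{Unique}) gives $F_rZ^{f(r)}\notin JI^{r-1}$. Thus $r(I)=r$.
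\end{proof}

We can now show that Lemma \ref{Nec} lists all restrictions on the pair formed by $\epsilon(I;n)$ and $r(I)$.

\begin{thm}\label{Real}
For a numerical function $f$ and an integer $r\ge1$, the following are equivalent.
\begin{itemize}
\item[(i)] There is an ideal $I$ of a polynomial ring over $K$ with $r(I)=r$ and $\epsilon(I;n)=f(n)$ for all $n\ge1$.
\item[(ii)] The pair $(f,r)$ is admissible.
\item[(iii)] For every $p\ge2$ there is such an ideal with $p(I)=p$.
\item[(iv)] For every $p\ge3$ there is such a monomial ideal with $p(I)=p$.
\item[(v)] There is such an $(x,y)$-primary monomial ideal in $K[x,y]$.
\end{itemize}
\end{thm}

\begin{proof}
Each of (iii)--(v) implies (i), and (i) implies (ii) by Lemma \ref{Nec}. Assume (ii). Multiplying an ideal by a variable raises $p(I)$ by one and changes neither $\epsilon(I;n)$ nor $r(I)$. So (iii) and (iv) follow from Proposition \ref{Glue} and Lemmas \ref{Quad} and \ref{Cubic}.

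For (v) we use a Kronecker substitution. Let $I$ be the ideal constructed in Proposition \ref{Glue} from the blocks of Lemma \ref{Cubic}. We keep the notation of that proof and write $S=K[X_1,\dots,X_m,w]$. Put
$$B=3N+1,\qquad D=1+\max f,\qquad c_i=D(B^m+B^{i-1}),\qquad c=c_m .$$
Define $\theta:S[Z]\to K[x,y]$ by
$$\theta(X_i)=x^{c-c_i}y^{c_i},\qquad\theta(w)=x^c,\qquad\theta(Z)=y .$$
Let $I'$ and $J'$ be the ideals generated by $\theta(I)$ and $\theta(J)$. The ideal $I'$ contains $\theta(w^3)=x^{3c}$ and $\theta(X_m^3)=y^{3c}$. We have $I'^{\,r+1}=J'I'^{\,r}$, and (\ref{Upper}) gives $d(I'^{\,n})\le3cn+f(n)$.

Let $MZ^e$, with $M\in S_{3n}$, be a product of $n$ generators of $I$ whose image divides $\theta(F_nZ^{f(n)})$. We claim that it is the distinguished product. Write $\lambda(M)$ for the exponent of $y$ in $\theta(M)$. Comparing the exponents of $x$ and of $y$ gives
$$0\le\lambda(M)-\lambda(F_n)\le f(n)<D .$$
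Both $\lambda(M)$ and $\lambda(F_n)$ are multiples of $D$, so they are equal.

The part of $F_n$ in the variables $X_i$ is squarefree, of some degree $t<B$. Hence $\lambda(F_n)/D<(t+1)B^m$, and so $M$ has degree at most $t$ in the $X_i$. Therefore the exponents of $X_1,\dots,X_m$ in $M$ are the last $m$ digits of $\lambda(M)/D$ in base $B$, and the same holds for $F_n$. As $\deg M=\deg F_n$, we get $M=F_n$. The claim now follows from (\ref{Unique}).

By the claim, $\theta(F_nZ^{f(n)})$ is a minimal generator of $I'^{\,n}$, and for $n=r$ it does not lie in $J'I'^{\,r-1}$. Hence $d(I'^{\,n})=3cn+f(n)$, the ideal $J'$ is Kodiyalam's reduction of $I'$, and $r(I')=r$.
\end{proof}

The following consequence answers the characterization problem of \cite[Section 1, Problem 1]{H}.

\begin{thm}\label{Char}
\begin{itemize}
\item[(i)] A numerical function $f$ is a degree excess function if and only if it is eventually constant and $f(n)/n$ is non-increasing. In that case it is the degree excess function of an $(x,y)$-primary monomial ideal of $K[x,y]$.
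\item[(ii)] A numerical function $g$ has the form $g(n)=d(I^n)$, for an ideal $I$ of a polynomial ring over $K$, if and only if one of the following holds:
\begin{itemize}
\item[(a)] $g(n)=n$ for all $n$;
\item[(b)] $g(n)/n$ is non-increasing, and there are integers $p\ge2$ and $c$ with $g(n)=pn+c$ for $n\gg0$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
(i) Necessity follows from Lemma \ref{Nec}. The zero function is realized by $(x,y)^p$ for every $p\geq 1$. Let $f\ne0$ satisfy the two conditions. Then $f(1)\ge1$ and $f$ is bounded, so there is a largest $r$ with $f(r)\ge r$. For $n\ge r$ we have $f(n+1)<n+1$, whence
$$f(n)\ge f(n+1)-\frac{f(n+1)}{n+1}>f(n+1)-1 .$$
So $(f,r)$ is admissible, and Theorem \ref{Real} applies.

(ii) If $p(I)=1$, then $J$ is generated by linear forms. It is prime, so $I\subseteq\sqrt J=J$ and (a) holds. If $p(I)\ge2$, then (b) holds by (i). Conversely, (a) is realized by $\mfr$. In case (b), $g(n)/n$ decreases to $p$. Hence $f(n)=g(n)-pn$ is non-negative and satisfies the conditions of (i). Now take $(x,y)^p$ if $f=0$, and use Theorem \ref{Real}(iii) otherwise.
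\end{proof}

\begin{rem}\label{Opt}
In one variable, and for $p(I)=1$, the degree excess vanishes. Thus (iii) and (v) of Theorem \ref{Real} are optimal, and so is (iv), for the following reason. Let $I$ be monomial with $p(I)=2$ and with a minimal generator $M$ of degree at least three. We show that $\epsilon(I;n)>0$ for all $n$, which excludes $f=(1,0,0,\dots)$.

Since $M^t\in J^t$ for some $t$, some minimal generator of $J$ involves only variables of $M$. No such generator divides $M$, so each is a square $X_i^2$ with $X_i^2\nmid M$. For one of them we get $MX_i^{2n-2}\in I^n\setminus J^n$. A minimal generator of $I^n$ dividing this monomial is a product of $n$ generators of degree at least two, not all in $J$. Its degree therefore exceeds $2n$.
\end{rem}

\section{Reduction numbers and degree excess of monomial ideals}\label{B}

In this section $I$ is a monomial ideal of $K[X_1,\dots,X_s]$ with $s\ge2$, and $\delta=p(I)$. Vectors are compared coordinatewise, $|\ubf|$ is the sum of the coordinates of $\ubf$, the $\ebf_j$ are the unit vectors, and $\mathbf 1=(1,\dots,1)$. Let $U\subset\Nset^s$ be the set of exponents of the minimal generators of degree at most $\delta$, so that $J=(\Xbf^{\ubf}\mid\ubf\in U)$. Since $J$ is a reduction of $I$, the Newton polyhedron of $I$ is
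$$NP(I)=\conv(U)+\Rset_+^s .$$

We need two lemmas. The first is proved by the iterated rounding method of Beck and Fiala \cite{BF}.

\begin{lem}\label{Round}
Let $\lambda\in\Rset_+^U$ with $\sum\lambda_{\ubf}=n\in\Nset$. Then there is $\mu\in\Nset^U$ with $\sum\mu_{\ubf}=n$ and $\sum\mu_{\ubf}\ubf\le\sum\lambda_{\ubf}\ubf+\delta\mathbf 1$.
\end{lem}

\begin{proof}
Put $x(\mu)=\sum\mu_{\ubf}\ubf$. Call $\mu\in\Rset_+^U$ \emph{good} if $\sum\mu_{\ubf}=n$ and each $j$ satisfies at least one of the conditions
$$\text{(a)}\ \ x(\mu)_j=x(\lambda)_j,\qquad\qquad\text{(b)}\ \ x(\lceil\mu\rceil)_j\le x(\lambda)_j+\delta .$$
The vector $\lambda$ is good. Choose a good $\mu$ for which the set $F$ of non-integral coordinates is as small as possible. It suffices to show that $F=\emptyset$.

Otherwise $|F|\ge2$, and $\sum(\lceil\mu_{\ubf}\rceil-\mu_{\ubf})$ is an integer less than $|F|$. Hence the non-negative vector $x(\lceil\mu\rceil)-x(\mu)$ has coordinate sum at most $\delta(|F|-1)$. Its $j$-th coordinate exceeds $\delta$ whenever (b) fails, so (b) fails for at most $|F|-2$ indices $j$. Thus there is a non-zero vector $\zeta$ supported on $F$ with $\sum\zeta_{\ubf}=0$ and $x(\zeta)_j=0$ for all these $j$. Move $\mu$ in the direction $\zeta$ until a first coordinate in $F$ becomes integral. Since $\lceil\mu\rceil$ does not increase, the new vector is good. This contradicts the choice of $\mu$.
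\end{proof}

Put $m=s-1$, and write $\ubf'\in\Nset^m$ for $\ubf$ without its last coordinate. The vectors $\ubf'$, $\ubf\in U$, are distinct, because distinct elements of $U$ are incomparable. Consider the configuration
$$\mathcal A=\{(\ubf',1)\mid\ubf\in U\}\cup\{(\ebf_j,0)\mid1\le j\le m\}\subset\Zset^s .$$
Let $B\subseteq\mathcal A$ be a basis of $\Rset^s$. Its \emph{type} is the number of vectors $(\ebf_j,0)$ that it contains, and $D(B)$ denotes the absolute value of its determinant. Given a cost function $\omega:\mathcal A\to\Rset$, we say that $B$ is \emph{dual feasible} if the linear form that agrees with $\omega$ on $B$ is at most $\omega$ on $\mathcal A$.

Sums of determinants like the one below occur in Aluffi's description of the multidegrees of monomial maps \cite{Al}, so the next lemma may be viewed as a B\'ezout inequality.

\begin{lem}\label{Mixed}
Let $\omega$ be generic and $0\le i\le m$. Then the sum of $D(B)$ over the dual feasible bases $B$ of type $i$ is at most $\delta^{m-i}$.
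\end{lem}

\begin{proof}
Let $P=\conv(\ubf'\mid\ubf\in U)$ and $\Delta=\conv(0,\ebf_1,\dots,\ebf_m)$, so that $P\subseteq\delta\Delta$. Lift $\ubf'$ to height $\omega(\ubf',1)$, lift $\ebf_j$ to height $\omega(\ebf_j,0)$, and lift $0$ to height $0$. The lower faces of the sum of the two lifted polytopes induce a fine mixed subdivision of $P+\Delta$. By \cite[Section 2]{HS}, the total volume of the cells that are sums of an $(m-i)$-simplex from $P$ and an $i$-simplex from $\Delta$ is the coefficient of $t^i$ in $\vol(P+t\Delta)$. Mixed volumes are monotone under inclusion \cite[Section 5.1]{Sc}. Hence this coefficient is at most the corresponding coefficient of $\vol(\delta\Delta+t\Delta)=(\delta+t)^m/m!$, which is
$$\frac{\delta^{m-i}}{(m-i)!\,i!}.$$

Let $B$ be dual feasible of type $i$, with linear form $(\eta,\eta_0)\in\Rset^m\times\Rset$. As $\omega$ is generic, this form is strictly less than $\omega$ on $\mathcal A\setminus B$. Consider the function $\mathrm{height}-\langle\eta,\cdot\rangle$. Among the points $\ubf'$, it is minimal exactly at those with $(\ubf',1)\in B$. Among $0,\ebf_1,\dots,\ebf_m$, it is minimal exactly at $0$ and at the $\ebf_j$ with $(\ebf_j,0)\in B$. Therefore
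$$\conv(\ubf'\mid(\ubf',1)\in B)+\conv(0,\ \ebf_j\mid(\ebf_j,0)\in B)$$
is one of the cells above. Its volume is $D(B)/((m-i)!\,i!)$, and different bases give different cells. The assertion follows.
\end{proof}

We come to the upper bound. Its proof assigns generators to optimal bases and counts classes modulo the lattice of a basis, as in Gomory's group relaxation \cite{G}. The gain comes from the fact that bases of type $0$, which account for the term $\delta^{s-1}$, can be avoided.

\begin{thm}\label{Bound}
Let $I$ be a monomial ideal in $s\ge2$ variables with $p(I)=\delta$, and put
$$b(s,\delta)=s(\delta-1)+\sum_{i=1}^{s-2}(\delta^i-1).$$
Then
\begin{itemize}
\item[(i)] $r(I)\le b(s,\delta)$;
\item[(ii)] $\epsilon(I;n)\le\min\{n,b(s,\delta)\}\,(d(I)-\delta)$ for all $n\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{Nec} it suffices to prove (i). We may assume that $n:=r(I)\ge1$. Then there are minimal generators $\Xbf^{\vbf_1},\dots,\Xbf^{\vbf_n}$ of $I$, not necessarily distinct, whose product is not in $JI^{n-1}$. Consequently $|\vbf_i|\ge\delta+1$ for all $i$, and
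\begin{equation}\label{Free}
\prod_{i\in H}\Xbf^{\vbf_i}\notin J^{|H|}\quad\text{for all }\emptyset\ne H\subseteq\{1,\dots,n\}.
\end{equation}
For $1\le j\le s$ put $L_j=\{i\mid\vbf_i-\ebf_j\in NP(I)\}$.

\smallskip
\noindent{\it Step 1: Some $L_j$ has at most $s(\delta-1)$ elements.}
Suppose not, and let $\vbf=\sum_i\vbf_i$. For every $j$ we have $\vbf-|L_j|\ebf_j\in nNP(I)$. Averaging over $j$ gives
$$\vbf-(\delta-1+1/s)\mathbf 1\in nNP(I).$$
By Lemma \ref{Round}, there is $\mu\in\Nset^U$ with $\sum\mu_{\ubf}=n$ and $\sum\mu_{\ubf}\ubf\le\vbf+(1-1/s)\mathbf 1$. By integrality $\sum\mu_{\ubf}\ubf\le\vbf$, contrary to (\ref{Free}). After renumbering the variables, we may assume that $|L_s|\le s(\delta-1)$.

\smallskip
\noindent{\it Step 2: The choice of bases.}
For $i\notin L_s$, consider the linear program of minimizing $\sum\lambda_{\ubf}u_s$ subject to
\begin{equation}\label{LP}
\sum_{\ubf\in U}\lambda_{\ubf}(\ubf',1)+\sum_{j=1}^m\beta_j(\ebf_j,0)=(\vbf_i',1),\qquad\lambda\ge0,\ \beta\ge0 .
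\end{equation}
Since $\vbf_i\in NP(I)$, the feasible set is a non-empty polytope, and the minimum is at most the last coordinate of $\vbf_i$. Hence every optimal solution satisfies
\begin{equation}\label{Below}
\sum\lambda_{\ubf}\ubf\le\vbf_i .
\end{equation}
Moreover, no feasible point has $\beta=0$. Otherwise $\sum\lambda_{\ubf}\ubf$ would agree with $\vbf_i$ in the first $m$ coordinates and have coordinate sum at most $\delta\le|\vbf_i|-1$. It would then be at most $\vbf_i-\ebf_s$, so that $i\in L_s$.

Choose a generic cost function $\omega$ so close to the given one that, for all $i\notin L_s$, every $\omega$-optimal vertex of (\ref{LP}) is also optimal for the given cost. By linear programming duality, each of these programs has an $\omega$-optimal solution supported on a basis $B_i$ that is dual feasible for $\omega$. This solution satisfies (\ref{Below}). As $\beta\ne0$, the type of $B_i$ is at least one.

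\smallskip
\noindent{\it Step 3: The count.}
We claim that a basis $B$ equals $B_i$ for at most $D(B)-1$ indices $i$. The group $\Zset^s/\Zset B$ has order $D(B)$. If the claim fails, the pigeonhole principle applied to partial sums gives a non-empty set $H$ of such indices with $\sum_{i\in H}(\vbf_i',1)\in\Zset B$. Add up the chosen solutions for $i\in H$. The result is the unique expression of this lattice vector in the basis $B$, so it is integral. By (\ref{Below}), we obtain $\mu\in\Nset^U$ with $\sum\mu_{\ubf}=|H|$ and $\sum\mu_{\ubf}\ubf\le\sum_{i\in H}\vbf_i$. This contradicts (\ref{Free}).

By the claim and Lemma \ref{Mixed}, at most $\delta^{m-t}-1$ indices $i\notin L_s$ have a basis $B_i$ of type $t$. Therefore
$$n\le s(\delta-1)+\sum_{t=1}^m(\delta^{m-t}-1)=b(s,\delta).\qedhere$$
\end{proof}

The next example is a triangular variant of \cite[Example 2.5]{H}, for which all invariants can be computed exactly.

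\begin{exm}\label{Ex}
Let $s\ge3$, $m=s-1$, $\delta\ge\max\{3,m\}$ and $a\ge1$. In $\Nset^m$ put
$$\ubf_1=\delta\ebf_1,\qquad\ubf_i=\ebf_{i-1}+(\delta-1)\ebf_i\ \ (2\le i\le m),$$
and $\vbf=(\delta-m+1,1,\dots,1)$. Let
$$I=(\Xbf^{\ubf_1},\dots,\Xbf^{\ubf_m},\ \Xbf^{\vbf}X_s^a)\subset K[X_1,\dots,X_s].$$
\end{exm}

\begin{prop}\label{Lower}
The ideal of Example \ref{Ex} has $p(I)=\delta$, $d(I)=\delta+a$,
$$r(I)=(\delta-1)^{s-2}-1,\qquad\text{and}\qquad\epsilon(I;n)=a\min\{n,r(I)\}\ \text{ for all }n\geq 1 .$$
\end{prop}

\begin{proof}
Put $q=\delta-1$ and $D=q^{m-1}$. The $\ubf_i$ are linearly independent, and $\vbf=\sum\lambda_i\ubf_i$ with
$$\lambda_m=\frac1q,\qquad\lambda_i=\frac{1-\lambda_{i+1}}q\ \ (2\le i<m),\qquad\lambda_1=\frac{\delta-m+1-\lambda_2}\delta .$$
All $\lambda_i$ are positive, and $\sum\lambda_i=1$ because $|\vbf|=|\ubf_i|=\delta$. By descending induction, $\lambda_i$ has reduced denominator $q^{m-i+1}$ for $i\ge2$. Hence $t\vbf\in\sum\Zset\ubf_i$ if and only if $D$ divides $t$.

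Let $J_0=(\Xbf^{\ubf_1},\dots,\Xbf^{\ubf_m})$. Then $\Xbf^{D\vbf}\in J_0^D$, so $I^D=J_0I^{D-1}$. It follows that $p(I)=\delta$, $J=J_0$ and $r(I)\le D-1$.

Let $t=\min\{n,D-1\}$ and $M=(\Xbf^{\vbf}X_s^a)^t\,\Xbf^{(n-t)\ubf_1}$. Suppose that $M$ is divisible by a product of $n$ generators in which $\Xbf^{\vbf}X_s^a$ occurs $t'$ times. Then $t'\le t$. Both monomials have degree $\delta n$ in $X_1,\dots,X_m$, so they agree in these variables. Thus $(t-t')\vbf\in\sum\Zset\ubf_i$, which forces $t'=t$. Hence $M$ is a minimal generator of $I^n$ of degree $\delta n+at$, and $M\notin JI^{n-1}$ if $n=D-1$. Together with Lemma \ref{Nec}, this proves the assertions.
\end{proof}

Combining Theorem \ref{Bound} with Proposition \ref{Lower}, we obtain the worst case.

\begin{cor}\label{Sharp}
Fix $s\ge4$. Among the monomial ideals in $s$ variables with $p(I)=\delta$, the maximum of $r(I)$ is
$$\delta^{s-2}+O(\delta^{s-3})\qquad(\delta\to\infty).$$
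Among those which also have $d(I)=\delta+a$, the maximum of $\epsilon(I;n)$ over all $I$ and $n$ is $a\,(\delta^{s-2}+O(\delta^{s-3}))$, uniformly in $a\ge1$.
\end{cor}

\begin{rem}
For $s=3$, the same results place the maximum of $r(I)$ between $\delta-2$ and $4(\delta-1)$. For $s=2$, Theorem \ref{Bound} gives $r(I)\le2(\delta-1)$, while \cite[Lemma 1.5]{H} provides ideals with $r(I)=\delta/2-1$ for every even $\delta\ge4$. So the growth is linear in both cases. We have not determined its leading coefficient.
\end{rem}

\end{document}
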